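\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=0.25em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dlog}{dlog}
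\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\par\nopagebreak}

\title{First Integrals of $p$-Closed Foliations\\ with Canonical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ekedahl--Shepherd-Barron--Taylor conjecture predicts that a foliation which is $p$-closed for almost all primes has algebraic leaves. We prove its local form for canonical singularities on smooth varieties, in every dimension and every rank. Near each point, such a foliation is the flat pull-back of the orbit foliation of a linear torus action with closed general orbit. In particular it has a complete system of holomorphic first integrals, as predicted by Y.~Liu. The proof uses neither reduction of singularities of foliations nor the minimal model program.

As applications, these foliations are non-dicritical, and their Bott partial connection extends locally to a flat meromorphic connection.
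\end{abstract}

\tableofcontents

\section{Introduction}

Few criteria guarantee that a singular foliation has local first integrals. Malgrange's theorems \cite{Mal76,Mal77} apply when the conormal sheaf is locally free and the singular locus has codimension at least three. The holonomy method of Mattei--Moussu \cite{MM80} is specific to corank one. In intermediate rank, even the basic singularities of birational geometry lack normal forms; see \cite{CS26}, and \cite{LC26} for a first step when the tangent sheaf is locally free.

Arithmetic is expected to supply a criterion in every rank.

\begin{conjecture}[\cite{ESBT99}]\label{esbt}
A foliation on a normal complex variety which is $p$-closed for almost all primes is algebraically integrable.
\end{conjecture}

This contains the Grothendieck--Katz conjecture and is open already for surfaces. For known cases see \cite{Bos01,Dru21,LL26,Liu26b}.

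Liu \cite{Liu26a} proposed to study the conjecture near a point. Some restriction on the singularities is needed to make this a different problem. Indeed, a meromorphic first integral at the vertex of the cone over a foliated projective variety is a rational first integral on that variety. The natural restriction is the one from the minimal model program, and \cite[Conjecture~1.4(1)]{Liu26a} predicts the following.

\begin{conjecture}[\cite{Liu26a}]\label{local}
A foliation with canonical singularities which is $p$-closed for almost all primes is induced, near every point, by a holomorphic map.
\end{conjecture}

Liu proved this on klt surfaces. On smooth varieties of higher dimension, he proved it in corank one outside codimension three and at simple singularities, and he constructed formal first integrals in rank one. Our main theorem proves Conjecture~\ref{local} on all smooth varieties and gives a normal form.

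For a subtorus $T\subset(\CC^*)^m$, let $\omega_T$ be the contraction of $du_1\wedge\dots\wedge du_m$ with a basis of $\Lie T$. Call $T$ \emph{stable} if it has an invariant monomial with all exponents positive.

\begin{maintheorem}\label{main}
Let $X$ be a smooth complex variety and let $\FF$ be a foliation of corank $q$ with canonical singularities which is $p$-closed for almost all primes. For every $x\in X$ there are a flat holomorphic germ
\[
\psi:(X,x)\longrightarrow(\CC^m,0)
\]
with reduced central fibre, and a stable subtorus $T\subset(\CC^*)^m$ of codimension $q$, such that $\psi^*\omega_T$ generates $\det N^*_\FF$ at $x$.

In particular, $\FF$ is induced near $x$ by a holomorphic map to $\CC^q$ whose components are monomials in $\psi_1,\dots,\psi_m$.
\end{maintheorem}

The conclusion is analytic, so it holds for every germ with a canonical local $p$-closed model in the sense of \cite{Liu26a}. No assumption is made on the singular locus, and neither $T_\FF$ nor $N_\FF$ need be locally free. The radial vector field shows that ``canonical'' cannot be replaced by ``log canonical''.

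\begin{corollary}\label{applications}
Let $X$ and $\FF$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item Every divisor over $X$ with centre in $\Sing\FF$ is invariant.
\item Near every point, the Bott partial connection extends to a flat meromorphic connection whose dual has, generically, a frame of closed parallel holomorphic $1$-forms.
\end{enumerate}
\end{corollary}

Part (2) is \cite[Conjecture~1.8]{Liu26a}, in the meromorphic form in which it is proved there for surfaces.

\begin{corollary}\label{quotient}
Conjecture~\ref{local} holds on varieties with quotient singularities.
\end{corollary}

We do not treat worse ambient singularities. Also, the notion of analytic integrability in \cite{Liu26a} asks in addition that the first integrals become algebraic after an analytic change of coordinates. As in the higher-dimensional results of that paper, we do not address this.

Here is an outline of the proof. We argue by induction on the codimension of a singular stratum $B$, according to the discrepancy of its blow-up.

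If the discrepancy is positive, a dimension count shows that a disc through $B$ can be slid off $B$ along the leaves. Hartogs' theorem then carries first integrals back to $B$. This is a local counterpart of the leafwise deformation of curves in \cite{Miy87,LPT20}, and is close in spirit to Loray's preparation theorem \cite{Lor06}.

If the discrepancy is zero, we degenerate to a homogeneous foliation. Either a disc can again be slid, or the tangent sheaf is trivial on a general line. In the second case a Wronskian argument, in the tradition of \cite{CC85,Bos01}, shows that the leaves are algebraic. We then look at the deepest stratum in the asymptotic cone of a general leaf. If it contains a surface, we prove that the holonomy along it is finite, using Andr\'e's theorem as in \cite{Liu26a}, and Hartogs' theorem applies again. If it is a union of lines, the foliation is a deformation of a linear torus action. This last case is solved by a monomial computation and by averaging over a groupoid, as in \cite{Zun06}.

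\section{Notation and preliminaries}

Throughout, $X$ is a smooth complex variety and $\FF$ is a foliation of rank $r$ and corank $q$. We write $v$ for an $r$-vector field generating $\det T_\FF$ locally, and $\omega$ for the $q$-form obtained by contracting $v$ with a volume form. Their common zero set is $\Sing\FF$. ``Almost every'' refers to Lebesgue measure.

\subsection{Canonical singularities}

For a prime divisor $E$ over $X$, the discrepancy $a(E,\FF)$ is the order of the pole of $v$ along $E$. The foliation is \emph{canonical} if all discrepancies are nonnegative. Note that
\begin{equation}\label{canonical}
a(E,\FF)\ge0\iff
\Omega(v)=1\text{ for some $r$-form $\Omega$ regular at the generic point of }E.
\end{equation}
Let $\FF\times0$ be the foliation defined by $v$ on $X\times\mathbb A^1$. A divisorial valuation of $X\times\mathbb A^1$ restricts to a divisorial or trivial valuation of $X$. So by \eqref{canonical}, $\FF\times0$ is canonical if $\FF$ is. Canonicity also passes to any smooth birational model over $X$ on which $v$ is regular.

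\subsection{\texorpdfstring{$p$}{p}-closed foliations}

We say \emph{$p$-closed} for ``$p$-closed for almost all primes''. This means that, after spreading out over a finitely generated $\ZZ$-algebra and localising it, the tangent sheaf on every closed fibre is stable under $p$-th powers. The property can be checked on a dense open set \cite[Section~3]{Liu26a}. It is inherited by birational transforms, by $\FF\times0$, by $\FF\cap\ker df$ for a rational function $f$, and by restrictions to invariant subvarieties not contained in $\Sing\FF$.

Andr\'e's theorem \cite[Corollaries~4.3.4 and~7.1.3]{And04} states that an extension of isotrivial connections is isotrivial if its $p$-curvatures vanish for almost all primes. We use it as in the proof of \cite[Theorem~1]{Liu26a}.

\begin{lemma}\label{holonomy}
Let $\GG$ be $p$-closed, and let $L$ be an irreducible locally closed subvariety which is open in a leaf. If the Bott connection on the conormal bundle of $L$ is generically a successive extension of trivial connections, then $L$ has trivial holonomy.
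\end{lemma}

\begin{proof}
We may shrink $L$, since this gives a surjection on fundamental groups. Choose functions $x_i$ which restrict to \'etale coordinates on $L$, and the frame $\xi_i$ of $T_\GG$ with $\xi_i(x_j)=\delta_{ij}$. The $\xi_i$ commute and $\xi_i^p\equiv0$ modulo almost all primes.

Let $I$ be the ideal of $L$. The $x_i$ determine an $\OO_L$-module structure on $I/I^m$, and the $\xi_i$ define a flat connection on it with vanishing $p$-curvatures. It is a successive extension of trivial connections. Its monodromy is therefore unipotent, and it is finite by Andr\'e's theorem, so it is trivial. Hence every jet of the holonomy is trivial.
\end{proof}

\section{Logarithmic first integrals}

\subsection{Toric charts}

\begin{definition}
A \emph{logarithmic system} at $x$ is a tuple $t=(t_1,\dots,t_q)$ of nonzero holomorphic germs such that
\[
\dlog t:=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_q}{t_q}=\frac{\omega}{h},
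\]
where $h$ is holomorphic and has the same zero set as $t_1\cdots t_q$. The point $x$ is \emph{good} if such a system exists. The \emph{columns} of $t$ are the vectors $(\operatorname{ord}_Dt_1,\dots,\operatorname{ord}_Dt_q)$, for $D$ a component of $\{h=0\}$ at $x$.
\end{definition}

The $t_i$ are first integrals. The function $h$ is reduced, because $\dlog t$ has simple poles and $\omega$ has no divisorial zeros. Good points form an open set which contains the regular locus.

\begin{definition}
A \emph{chart} at $x$ is a germ $\psi:(X,x)\to(\CC^m,0)$ together with a stable torus $T$, such that $\omega$ is a unit times $\psi^*\omega_T$ and $\psi$ is a submersion on a dense subset of $\psi^{-1}(0)$.
\end{definition}

Such a map $\psi$ is flat and open. Its central fibre is reduced of pure dimension $r-\dim T$. Up to a constant,
\[
\omega_T=u_1\cdots u_m\dlog(u^{a_1},\dots,u^{a_q})
\]
for any $q$ independent invariant monomials. Taking their exponents positive, we see that a chart gives a logarithmic system.

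\begin{lemma}\label{chart}
Let $\FF$ be canonical. Suppose that a logarithmic system at $x$ has $l$ distinct columns, which span a space of dimension $q_0$. Then there is a chart at $x$ with $\dim T\le l-q_0$.
\end{lemma}

\begin{proof}
The Laurent monomials in $t$ which are units form a lattice of rank $q-q_0$. Let $g_j$ be a basis. Replace $t$ by the functions $g_j-g_j(x)$ together with $q_0$ monomials in $t$ which have positive exponents and are independent modulo this lattice. This is a logarithmic system, with $h$ replaced by a unit times $h\prod(g_j-g_j(x))$. As this product is reduced, at most $q-q_0$ columns are added. So we may assume $q_0=q$.

Let $c_1,\dots,c_m$ be the distinct columns, and let $\psi_i$ be the product of the irreducible factors of $h$ with column $c_i$. Since the $c_i$ span, we can multiply the $\psi_i$ by units so that each $t_j$ is a monomial in $\psi$. Define $T$ by $\Lie T=\{\lambda:\sum\lambda_ic_i=0\}$. Then $T$ is stable and $\omega$ is a unit times $\psi^*\omega_T$.

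Let $w$ be a monomial valuation with positive integer weights $w_i$ in analytic coordinates at a point near $x$. It is given by a divisor $E$ over $X$. With $\Omega$ as in \eqref{canonical}, the form $\Omega\wedge\dlog t$ has at most a simple pole along $E$, and it equals a volume form of $X$ divided by $h$. Hence $w(h)\le\sum w_i$. By continuity this also holds for nonnegative weights.

Take a general point of a component $Y$ of $\psi^{-1}(0)$. Let $c\le m$ be the codimension of $Y$ and let $\rho\le c$ be the rank of $d\psi$ there. We may assume that $\psi_1,\dots,\psi_\rho$ are coordinates and that all $\psi_i$ lie in $(\psi_1,\dots,\psi_\rho)+I_Y^2$. Give these coordinates weight $2$, the other coordinates normal to $Y$ weight $1$, and the rest weight $0$. Then $2m\le\rho+c$, so $\rho=c=m$.
\end{proof}

Thus Theorem~\ref{main} says that every point is good. At a good point $x$ of a canonical foliation, let $\kappa(x)$ be the least dimension of the torus of a chart. A chart attaining it is \emph{minimal}.

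\begin{lemma}\label{properties}
Let $\FF$ be canonical and let $(\psi,T)$ be a chart at $x$.
\begin{enumerate}
\item If $y\in\psi^{-1}(0)$ is near $x$, the first integrals at $y$ are the germs $G\circ\psi$ with $G\in\CC\{u\}^T$. A tuple of them is a logarithmic system at $y$ if and only if it is one at $x$.
\item For $y$ near $x$, $\kappa(y)$ is at most the dimension of the stabiliser of $\psi(y)$ in $T$. If $\psi(y)=0$, then $\kappa(y)=\kappa(x)$.
\item Let $\eps_1,\dots,\eps_e$ be first integrals vanishing at $x$ with independent differentials. Without changing $T$, we can take $\psi=(\eps,\psi')$. Then $\psi'$ restricts to a chart for the foliation on $\{\eps=0\}$.
\item On suitable arbitrarily small neighbourhoods of $x$, the fibres of $\psi$ over the complement of a proper analytic subset are irreducible. The same holds for the restricted chart in \textup{(3)}.
\end{enumerate}
\end{lemma}

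\begin{proof}
(1) Let $g$ be a first integral at $y$. Near a point of the central fibre where $\psi$ is a submersion, $g=G\circ\psi$ with $G$ invariant. Both sides are defined near the connected germ of the central fibre at $y$, so they agree at $y$. Since $\psi$ is open, $G\circ\psi$ is a logarithmic system at a point of the central fibre if and only if $G$ is one for $\omega_T$.

(2) The first assertion follows from Lemma~\ref{chart}, applied at $y$ to invariant monomials in $\psi$. For the second, the systems $G$ and $G\circ\psi$ in (1) have the same columns, because $h$ is reduced. Now apply Lemma~\ref{chart} at $x$ and at $y$.

(3) Write $\eps=G\circ\psi$. The linear part of $G$ has rank $e$ and involves only $T$-invariant coordinates. Replacing $e$ of them by $G$ is an equivariant change of coordinates.

(4) Complete $\psi$ by general linear functions $\ell$ to a finite map $(\psi,\ell)$ from a connected neighbourhood onto a polydisc. The branch locus does not contain $\{u=0\}$, so we may assume that it is defined by a Weierstrass polynomial in $\ell_1$. The fundamental group of its complement is then generated by loops in a general $\ell_1$-disc. The preimage of such a disc is irreducible, and so is the fibre of $\psi$ which contains it.
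\end{proof}

Let $\eps=(\eps_1,\dots,\eps_e)$, with $e\ge0$, be first integrals with independent differentials, and put $X_0=\{\eps=0\}$. Call a point of $X_0\setminus\Sing\FF$ \emph{trapped} if an irreducible holomorphic curve in $X_0$, tangent to $\FF$, joins it to a good point of $\Sing\FF$.

\begin{lemma}\label{trapped}
If $\FF$ is canonical, the leaves through trapped points fill a set of measure zero in $X_0$.
\end{lemma}

\begin{proof}
Cover the good points of $X_0$ by countably many charts as in Lemma~\ref{properties}(3). Each gives a logarithmic system $t'$ on an open subset of $X_0$, and the points of $\Sing\FF$ are critical for $t'$. By Sard's theorem, the preimage of the critical values of $t'$ has measure zero. The leaf through a trapped point meets one of these preimages. Finally, the saturation of a null union of plaques is null.
\end{proof}

\subsection{Extension of first integrals}

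In this subsection we use coordinates to regard $X$ as an open subset of $\CC^n$.

\begin{lemma}\label{bidisc}
Let $C(\zeta,s)$ be a holomorphic map from a bidisc to $X$ with $C(0,0)=x$. Suppose that $\partial C/\partial\zeta$ is tangent to $\FF$ and that $C(\zeta,s)\notin\Sing\FF$ for $s\ne0$. If some point $C(\zeta_1,0)$ is good, then $x$ is good.
\end{lemma}

\begin{proof}
Let $t$ be a logarithmic system at $C(\zeta_1,0)$, defined near $C(\zeta_1,s)$ for $|s|\le\delta$. For $|s|=\delta$, continue $t$ by holonomy along the disc $\zeta\mapsto C(\zeta,s)$, which lies in a leaf. We obtain functions $t(C(\zeta,s)+a)$, for small $a\in\CC^n$, on a Hartogs figure in $(\zeta,s)$. They extend over $|s|\le\delta$.

By the identity theorem, the extensions are still locally functions of $C(\zeta,s)+a$. Hence $t$ continues analytically along $\zeta\mapsto C(\zeta,0)$ to first integrals at $x$. The function $h=\omega/\dlog t$ continues meromorphically.

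Let $D$ be a component at $x$ of the divisor of $h$ or of some $t_i$. A flow box shows that $D$ is invariant. If $C^{-1}(D)$ contains a point with $s\ne0$, invariance shows that it contains the $\zeta$-disc through that point. Since $C^{-1}(D)$ contains a curve through $(0,0)$, it contains $\{s=0\}$ near the origin.

So the pull-back of $D$ under the submersion $(\zeta,a)\mapsto C(\zeta,0)+a$ continues along the whole axis $a=0$. The orders of $t_i$ and $h$ along $D$ can therefore be read off at $(\zeta_1,0)$. Thus $t$ is a logarithmic system at $x$.
\end{proof}

The next proof uses Chow's device of moving a subvariety by a group \cite{Cho69}.

\begin{lemma}\label{surface}
Let $(S,o)$ be a normal surface germ and let $\pi:(S,o)\to(X,x)$ be finite. Suppose that logarithmic systems $t_y$ at $\pi(y)$ are given for $y\in S\setminus\{o\}$, and that they are analytic continuations of each other. Then $x$ is good.
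\end{lemma}

\begin{proof}
The functions $t_y(\pi(y)+a)$ are defined for $y$ in a shell around $o$ and $a$ small. They extend across the shell by Hartogs' theorem on $S$. The extensions are locally functions of $\pi(y)+a$. So they give germs $t$ at $x$ which agree with $t_y$ for $y$ near $o$. Every divisor through $x$ contains points $\pi(y)$ with $y\ne o$ arbitrarily close to $o$. Hence $t$ is a logarithmic system at $x$.
\end{proof}

\section{Foliations with toric initial form}

\begin{lemma}\label{linearisation}
Let a torus act linearly, with no divisorial zeros of the wedge product of its generating vector fields. Suppose that a holomorphic foliation germ $\GG$ is formally isomorphic to the product of the orbit foliation with a regular foliation. Then the two are analytically isomorphic.
\end{lemma}

\begin{proof}
A nonvanishing tangent vector field splits off a regular factor, so we may assume there is none. Let $\ft$ be the Lie algebra of the torus and $\Lambda=\ker\exp$. Then $T_\GG$ is free, with a basis $\xi_i$ whose linear parts form a basis of $\ft$.

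For $a\in\ft$, let $\Phi(a,y)$ be the time-one flow of $\sum a_i\xi_i$. It is defined for $a$ in any given compact set and $y$ near $0$. In formal linearising coordinates,
\[
\Phi(a,y)=\exp(c(a,y))\cdot y,\qquad c(a,0)=a,
\]
with $c$ formal in $y$. The derivatives $\partial\Phi/\partial a_j$ are holomorphic combinations of the $\xi_i\circ\Phi$, since this holds outside codimension two. The matrix of coefficients is the identity at $y=0$. So the $\xi_i$ lift through $\Phi(\cdot,y)$ to a frame $\tilde\xi_i$ in the variable $a$.

Let $a*b$ be the time-one flow of $\sum a_i\tilde\xi_i$ starting at $b$, and put $y'=\Phi(b,y)$. Then
\[
\Phi(a*b,y)=\Phi(a,y'),\qquad c(a*b,y)=c(a,y')+c(b,y).
\]
Thus $*$ is associative, and $a\mapsto a*b$ carries the frame for $y'$ to the frame for $y$.

For $\lambda\in\Lambda$, the equation $\Phi(a,y)=y$ has a unique formal solution $a_\lambda(y)$ with $a_\lambda(0)=\lambda$, given by $c=\lambda$. It converges by Artin approximation \cite{Art68}. The maps $a\mapsto a*a_\lambda(y)$ translate $c$ by $\lambda$, so they define an action of $\Lambda$.

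The quotient is a complex manifold germ along the totally real torus $\Lambda_{\mathbb R}/\Lambda$, and this torus has Stein neighbourhoods. Hence there is a holomorphic $\ft$-valued function $f$ with $f(a*a_\lambda,y)=f(a,y)+\lambda$.

In the fibre of the quotient over $y$, take a cycle near $\Lambda_{\mathbb R}/\Lambda$ and the holomorphic volume form dual to the frame. Let $\langle\cdot\rangle_y$ be the resulting average, normalised to have mass one. By Stokes' theorem these averages are invariant under $a\mapsto a*b$. Put
\[
\theta(b,y)=\bigl\langle f(a*b,y)-f(a,y')\bigr\rangle_{y'}.
\]
Then $\theta(a*b,y)=\theta(a,y')+\theta(b,y)$, $\theta(a_\lambda,y)=\lambda$ and $\theta(b,0)=b$. For a linear coordinate $y_i$ of weight $\chi_i$, put
\[
Y_i(y)=\bigl\langle e^{-\chi_i(\theta(a,y))}\,y_i(\Phi(a,y))\bigr\rangle_y.
\]
This function has linear part $y_i$, and $Y_i(\Phi(b,y))=e^{\chi_i(\theta(b,y))}Y_i(y)$. So the coordinates $Y_i$ linearise $\GG$.
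\end{proof}

Given positive weights on local algebraic coordinates, the \emph{initial form} of $v$ is its part of lowest weight.

\begin{proposition}\label{toric}
Let $\FF$ be canonical and $p$-closed. Suppose that, for some algebraic coordinates centred at a point and some positive rational weights, the initial form of $v$ is
\[
v_0=\partial_{z_1}\wedge\dots\wedge\partial_{z_d}\wedge\xi_{d+1}\wedge\dots\wedge\xi_r,
\]
where the $\xi_i$ generate a diagonal torus $T_0$ acting on the remaining coordinates. Then $T_0$ is stable and the point is good.
\end{proposition}

\begin{proof}
Write $x_1,\dots,x_n$ for all the coordinates, and take the weights integral. Rescaling by a parameter $\eta$ gives $v_\eta=v_0+\eta v_1+\cdots$ with polynomial $v_i$. This defines a foliation $\FF^+$ in the variables $(x,\eta)$, isomorphic to $\FF\times0$ over $\eta\ne0$.

Identify $\CC^n$ with the span of the fields $e_l=x_l\partial_{x_l}$. Let $\ft$ be spanned by $\Lie T_0$ and the $z_i\partial_{z_i}$. Up to a constant, $v_0=\xi/(z_1\cdots z_d)$, where $\xi=\xi_1\wedge\dots\wedge\xi_r$ for a $\ZZ$-basis $\xi_i$ of $\ft\cap\ZZ^n$.

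Let $\bar e_l$ be the class of $e_l$ in $\CC^n/\ft$, and let $c_1,\dots,c_m$ be the distinct nonzero classes among them. Put
\[
\psi_i=\prod_{\bar e_l=c_i}x_l,\qquad
\Lie T=\Bigl\{\lambda\in\CC^m:\sum\lambda_ic_i=0\Bigr\}.
\]
For a map $\Psi$ to $\CC^m$, let $v_\Psi$ be the $r$-vector dual to $\Psi^*\omega_T$. Then $v_\psi$ has no divisorial zeros. Up to a constant, $v_0=g_0v_\psi$, where $g_0$ is the product of the variables other than the $z_i$ with $\bar e_l=0$.

\step{Step 1: Lift first integrals with poles.}
Choose monomials $x^{b_j}$ with $\xi_i(x^{b_j})=\delta_{ij}x^{b_j}$. Over $\CC[x^{\pm1}][[\eta]]$, the foliation has a basis $\hat\xi_i\equiv\xi_i \pmod\eta$ with the same normalisation. These fields commute. To each finite order, $\hat\xi_i^p\equiv\hat\xi_i$ modulo almost all primes.

Suppose that $\hat\xi_i(t)\equiv\eta^Nf_i\pmod{\eta^{N+1}}$. Then $\xi_if_j=\xi_jf_i$, and $f_i\equiv\xi_i^{p-1}f_i$ modulo almost all primes. So no $f_i$ contains a $\ft$-invariant monomial, and $f_i=\xi_if$ for a Laurent polynomial $f$. Thus $t-\eta^Nf$ is a first integral modulo $\eta^{N+1}$.

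\step{Step 2: Remove the poles.}
We construct $\Psi\equiv\psi$ and $g\equiv g_0$ modulo $\eta$, with entries in $\CC[x][[\eta]]$, such that $v_\eta=g\,v_\Psi$. Suppose that this holds modulo $\eta^N$.

By Step 1, the invariant monomials $\Psi^a$ have corrections $\Psi^a+\eta^N\sigma(\psi^a)$ which are first integrals modulo $\eta^{N+1}$. Here $\sigma=\sum x^\beta\sigma_\beta$ is a Laurent vector field with $\sigma_\beta\in\CC^n$. We may omit the terms with $\beta|_\ft=0$ or $\sigma_\beta\in\ft$. Then
\[
v_\eta-g\,v_\Psi\equiv\eta^N\bigl(\pm[\sigma,v_0]+fv_0\bigr)\pmod{\eta^{N+1}}
\]
for a Laurent polynomial $f$. The left side has polynomial coefficients. The term of the right side corresponding to $\beta$ is
\[
\pm\frac{x^\beta}{z_1\cdots z_d}\;\sigma'_\beta\wedge\iota_\beta\xi\ne0,
\qquad\text{with }\sigma'_\beta\in\sigma_\beta+\ft.
\]
This term is regular. So the $z_i$ have nonnegative exponents in $x^\beta$, and all $\beta_l\ge-1$. Moreover, if $\beta_l=-1$, then $e_l$ divides $\sigma'_\beta\wedge\iota_\beta\xi$, that is,
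\[
e_l\in\alpha_l\sigma'_\beta+(\ft\cap\ker\beta)
\]
for some $\alpha_l\in\CC$. Applying $\beta$ gives $\alpha_l\beta(\sigma'_\beta)=-1$. So $\alpha_l$ is nonzero and independent of $l$.

Thus all variables with $\beta_l=-1$ have the same class $c_i$, and $\sigma_\beta$ is proportional to $c_i$ modulo $\ft$. If there is no such variable, we use that the $c_i$ span $\CC^n/\ft$. In all cases
\[
\sigma\equiv\sum_i\frac{P_i}{\psi_i}\,c_i\pmod\ft
\]
with polynomials $P_i$. Replace $\Psi_i$ by $\Psi_i+\eta^NP_i$. The remaining error is a Laurent multiple of $v_\psi$. It is a polynomial multiple because $v_\psi$ has no divisorial zeros, so it can be absorbed into $g$.

Since $v_\eta$ has no divisorial zeros, $g$ is a unit at the origin. Hence $g_0=1$, and $T_0$ is stable if and only if $T$ is.

\step{Step 3: The torus is stable.}
Choose one variable dividing each $\psi_i$. Call the chosen variables $x''$, and call the others, apart from the $z_i$, $x'$. Let $K$ be the compact torus $\{x''=z=\eta=0,\ |x'_l|=1\}$. At each point of $K$, the map $(\Psi,\eta)$ is a formal submersion. By Lemma~\ref{linearisation}, $\FF^+$ is there analytically the product of the orbit foliation of $T$ with a regular foliation.

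If $T$ is not stable, then by linear duality $\Lie T$ contains a nonzero vector $\lambda$ with nonnegative integer entries. Choose one with minimal support $I$. Then $|I|\ge2$, and $\lambda$ spans the stabiliser of a general point of $\{u_I=0\}$. Near such a point, $\FF^+$ is the product of a regular foliation and $\sum_{i\in I}\lambda_iu_i\partial_{u_i}$. We can choose this point with $\eta\ne0$, since $\eta$ is constant on the orbits of $\lambda$. So the canonical foliation $\FF\times0$ has such a singularity.

Blow up the singular locus. If the $\lambda_i$, $i\in I$, are all equal, the discrepancy is $-1$. Otherwise it is $0$, and we find a singularity of the same kind whose weights are $\min\lambda_i$ and the positive differences $\lambda_i-\min\lambda_i$. This process terminates, and contradicts canonicity.

\step{Step 4: Convergence.}
By Step 3 there is a logarithmic system for $\FF^+$ at a point of $K$. Formally it equals $t=G(\Psi,\eta)$, where $G$ is a formal logarithmic system for $\omega_T\wedge d\eta$. The entries of $t$ lie in $\CC[x',z][[x'',\eta]]$.

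The set $K$ is connected and lies in a single orbit of $T_{\FF^+}$. In the product coordinates of Step 3, a formal first integral does not depend on the coordinates along that orbit. Hence $t$ converges near all of $K$. Its Laurent expansion there has no negative exponents, so it converges at the origin. By Step 2 it is a logarithmic system there.

So $(0,\eta_0)$ is good for small $\eta_0\ne0$. Apply Lemmas~\ref{chart} and~\ref{properties}(3) to restrict to $\eta=\eta_0$.
\end{proof}

\section{Algebraic leaves on projective space}

\begin{proposition}\label{algebraic}
A $p$-closed foliation $\GG$ on $\PP^n$ whose tangent sheaf is semistable of degree zero is algebraically integrable.
\end{proposition}

\begin{proof}
Let $r$ be the rank. Suppose that the conclusion fails, so that a very general leaf has Zariski closure of dimension at least $r+1$. In general affine coordinates, $\GG$ has a commuting frame
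\[
\xi_i=\partial_i+\Delta^{-1}\sum_{j>r}a_{ij}\partial_j,\qquad 1\le i\le r,
\]
with $\Delta,a_{ij}\in R[x]$ for a finitely generated ring $R\subset\CC$. After localising $R$, some coefficient of $\Delta$ is a unit, $\xi_i^p\equiv0\pmod{pR}$ for every $p$, and $R$ is finite and free over a ring $\ZZ[\tau_1,\dots,\tau_e,1/b]$. Multiplying by a power of $b$, we may take the coefficients of $\Delta$ and $a_{ij}$ integral over $\ZZ[\tau]$.

\step{Step 1: A Wronskian.}
Let $H$ be the space of polynomials of degree at most $N$, with the monomials orthonormal. For $\alpha\in\mathbb N^r$, define $\ell_\alpha(x)\in H^*$ by $f\mapsto(\xi^\alpha f)(x)$. Order the indices by degree and then lexicographically. Let $A$ be the set of $\alpha$ for which $\ell_\alpha$ is not in the $\CC(x)$-span of the earlier functionals.

Differentiating a relation shows that $A$ is closed under lowering entries. Put $M=|A|$ and $S=\sum_{\alpha\in A}|\alpha|$. Then $|\alpha|<M$ on $A$. The number $M$ is the dimension of the restriction of $H$ to a very general leaf. Hence, as $N\to\infty$,
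\begin{equation}\label{sizes}
N^{r+1}\ll M\ll N^n,\qquad S\gg M^{1+1/r}\gg MN^{1+1/r}.
\end{equation}
Let $D$ be a nonzero maximal minor of the matrix with rows $\Delta^{2|\alpha|}\ell_\alpha$, $\alpha\in A$. It is a polynomial of degree $O(S)$.

\step{Step 2: A lower bound.}
The row of index $\alpha$ is divisible by $\prod_pp^{\sum_i\lfloor\alpha_i/p\rfloor}$. By Mertens' estimate, the logarithm of this integer is $|\alpha|\log|\alpha|-O(|\alpha|)$, even after omitting a fixed finite set of primes.

The norm of $D$ is a nonzero element of $\ZZ[\tau,x]$, and its Mahler measure is at least its content. Let $\mu$ be the Fubini--Study probability measure. Using $\mu$ instead of the unit torus in $x$ changes the logarithmic Mahler measure by $O(S)$. So, on average over the embeddings $R\to\CC$ with $|\tau_i|=1$,
\begin{equation}\label{lower}
\int\log|D|\,d\mu\ \ge\ \sum_A|\alpha|\log|\alpha|-O(S).
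\end{equation}

\step{Step 3: A Pl\"ucker estimate.}
Fix one such embedding. The constants below do not depend on it. Some index $i$ has $\sum_A\alpha_i\ge S/r$; the argument is the same for each, so say $i=1$.

Let $\ell_\alpha^\perp$ be the component of $\ell_\alpha$ orthogonal to the earlier functionals. For $\alpha\in A$ with $\alpha_1\ge1$, put
\[
\rho_\alpha=\frac{|\ell_\alpha^\perp|}{|\ell^\perp_{\alpha-e_1}|\,|\xi_1|},
\]
where $|\xi_1|$ is the Fubini--Study norm.

The span $U_k(x)$ of the $\ell_\beta(x)$ with $|\beta|\le k$ defines a rational map from $\PP^n$ to a Grassmannian. Its derivative along $\xi_1$ is a linear map $U_k\to H^*/U_k$. For $|\alpha|=k+1$, it sends $\ell^\perp_{\alpha-e_1}$ to $\ell_\alpha$ plus earlier functionals. So the numbers $\rho_\alpha$ with $|\alpha|=k+1$ are the moduli of distinct matrix entries of the derivative along a unit vector. Therefore $\int\sum_{|\alpha|=k+1}\rho_\alpha^2\,d\mu$ is at most a constant times the degree of this rational map.

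That degree is the degree of the image of $H\otimes\OO$ in the leafwise $k$-jets of $\OO(N)$. Outside $\Sing\GG$, the image has a filtration whose graded pieces are subsheaves of $\operatorname{Sym}^iT_\GG^*\otimes\OO(N)$. These sheaves are semistable of slope $N$. Hence
\begin{equation}\label{plucker}
\int\sum_{|\alpha|=k+1}\rho_\alpha^2\,d\mu\ll NM.
\end{equation}

\step{Step 4: An upper bound.}
Write $\alpha=(\alpha_1,\alpha')$, and let $m_\alpha$ be the number of $i\ge0$ with $\alpha+ie_1\in A$. Direct differentiation gives
\[
\int\log\bigl|\Delta^{2|\alpha'|}\ell_{(0,\alpha')}\bigr|\,d\mu\le|\alpha'|\log|\alpha'|+O(|\alpha'|+N).
\]
Since $|D|\le\prod_A|\Delta^{2|\alpha|}\ell_\alpha^\perp|$, we obtain
\[
\int\log|D|\,d\mu\le\sum_A|\alpha'|\log|\alpha'|+\sum_{\alpha_1\ge1}m_\alpha\int\log\rho_\alpha\,d\mu+O(S).
\]
Put $\delta=N^{-1/(2r)}$. The inequality $\log s\le s^2/2$ gives
\[
m_\alpha\log\rho_\alpha\le\frac{m_\alpha}2\log\bigl(\delta\,m_\alpha|\alpha|\bigr)+\frac{\rho_\alpha^2}{2\delta|\alpha|}.
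\]
By \eqref{plucker} and \eqref{sizes}, the last terms contribute $O(\delta^{-1}NM\log M)=o(S)$.

For fixed $\alpha'$, let $\alpha_1$ run from $1$ to its maximum $h$. Then $m_\alpha$ runs from $h$ to $1$, and $|\alpha|\le h+|\alpha'|$. Since $i\log(s/i)\le s$, we get
\[
\sum_{\alpha_1\ge1}\frac{m_\alpha}2\log\bigl(\delta\,m_\alpha|\alpha|\bigr)
\le\sum_A\alpha_1\log\alpha_1+\frac{\log\delta}2\sum_A\alpha_1+O(S).
\]
Altogether,
\[
\int\log|D|\,d\mu\le\sum_A|\alpha|\log|\alpha|-\frac{S\log N}{4r^2}+O(S).
\]
This contradicts \eqref{lower} for large $N$.
\end{proof}

\begin{corollary}\label{curve}
Let $\GG$ be a $p$-closed foliation of positive rank on $\PP^n$ with $\deg T_\GG\ge0$. Then a general point lies on a complete curve tangent to $\GG$.
\end{corollary}

\begin{proof}
If Proposition~\ref{algebraic} does not apply, the maximal destabilising subsheaf of $T_\GG$ has positive slope. Such a subsheaf is an algebraically integrable foliation \cite{BM16,CP19}.
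\end{proof}

\section{Deformation of discs along leaves}

\begin{proposition}\label{slide}
Let $B\subset\Sing\FF$ be a smooth subvariety, and suppose that the exceptional divisor $E$ of its blow-up has discrepancy $a>0$. Let $x\in B$ be general. Let $C(s)=x+sc$, in local coordinates, have general direction $c$. Then there is a holomorphic germ $C(\zeta,s)$ with $C(0,s)=C(s)$, such that $\partial C/\partial\zeta$ is tangent to $\FF$ and $C(\zeta,s)\notin B$ for $\zeta\ne0$.
\end{proposition}

\begin{proof}
Let $\nu$ be the multiplicity of $v$ along $B$. Choose a general splitting $\CC^n=\CC^r\times\CC^q$, and let $\Delta$ be the coefficient of $\partial_1\wedge\dots\wedge\partial_r$ in $v$. Then $\Delta\circ C$ is $s^\nu$ times a unit on a small closed disc.

For $s$ on the boundary circle and small $(\sigma,\tau)\in\CC^r\times\CC^q$, the plaque through $C(s)+(\sigma,\tau)$ meets the transversal $C(s)+\{0\}\times\CC^q$ at a point $C(s)+(0,\Theta(s,\sigma,\tau))$. The function $\Theta$ is holomorphic and $\Theta(s,0,\tau)=\tau$.

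Let $U$ be the space of $\CC^r$-valued polynomials of degree less than $\nu+a$. We work in the Banach algebra of absolutely convergent Laurent series on the circle. By the implicit function theorem, for small $\sigma\in U$ there is a unique small power series $\tau_\sigma$ such that
\[
f(\sigma):=\Theta\bigl(s,\sigma(s),\tau_\sigma(s)\bigr)
\]
has only negative powers of $s$. Put $C_\sigma=C+(\sigma,\tau_\sigma)$ and $Z=f^{-1}(0)$. Along any curve in $Z$, the discs $C_\sigma$ move tangentially to $\FF$ on the circle, and hence everywhere.

The kernel of $df_\sigma$ consists of those elements of $U$ which are $\CC^r$-components of holomorphic vector fields along $C_\sigma$ tangent to $\FF$. The module of such fields projects into $\OO^r$ with a determinant dividing $\Delta\circ C_\sigma$, and this function has $\nu$ zeros. So $f$ has rank at most $\nu$ everywhere. By semicontinuity of fibre dimension,
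\[
\dim_0Z\ge\dim U-\nu.
\]

Let $Z_B\subset Z$ be the analytic subset where $C_\sigma$ meets $B$. It does so at a single parameter $s_0$, and $\Delta\circ C_\sigma$ has order $\nu$ there. The discs of $Z_B$ lift to the blow-up as a family. So a tangent vector at a smooth point of $Z_B$ gives a vector field along the lifted disc which is tangent to the transformed foliation.

The lifted disc meets $E$ transversally at a general point. There the determinant of the transformed tangent sheaf is generated by $(s-s_0)^av$. The $\CC^r$-components of these vector fields therefore lie in a submodule of $\OO_{s_0}^r$ of colength $\nu+a$. As $U$ surjects onto the quotient,
\[
\dim Z_B\le\dim U-\nu-a<\dim_0Z.
\]
Choose a curve germ in $Z$ which meets $Z_B$ only at $0$.
\end{proof}

\section{Holomorphic first integrals at canonical singularities}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{chart}, we must show that $x$ is good. Fix a countable algebraically closed field of definition $k\subset\CC$. Let $B$ be the smallest $k$-subvariety containing $x$; we call $x$ a \emph{generic point} of $B$. Any two generic points are conjugate under $\operatorname{Aut}(\CC/k)$.

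Suppose also that we are given $e\ge0$ regular first integrals $\eps_1,\dots,\eps_e$ over $k$, which vanish at $x$ and have independent differentials. We argue by lexicographic induction on
\[
(\operatorname{codim}B,\ \operatorname{codim}B-e),
\]
for all canonical $p$-closed foliations on smooth $k$-varieties at once. We may assume that $B$ is smooth and contained in $\Sing\FF$. Let $a\ge0$ be the discrepancy of its blow-up.

\step{Step 1: Positive discrepancy.}
Consider an irreducible analytic curve through $x$ which is not contained in $B$. All but countably many of its points have a $k$-closure which contains the curve, and hence strictly contains $B$. These points are good by induction.

Suppose that $a>0$. By Lemma~\ref{trapped}, applied with $X_0=X$, almost every line through $x$ meets the trapped points in a null set. Apply Proposition~\ref{slide} to such a line.

If $C^{-1}(\Sing\FF)$ contained a curve through the origin other than $\{s=0\}$, that curve would contain an open set mapping to good points. An open subset of the line would then be trapped. So, after shrinking, $C(\zeta,s)$ is a regular point for $s\ne0$. Moreover $C(\zeta,0)$ is good for very general $\zeta$. By Lemma~\ref{bidisc}, $x$ is good.

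\step{Step 2: Degenerate to a homogeneous foliation.}
From now on $a=0$. Choose \'etale coordinates $(y,\eps,z)$ over $k$ with $B=\{y=\eps=0\}$. Let $v^{\mathrm{in}}$ be the leading part of $v$ under scaling of $(y,\eps)$, and let $w$ be its weight. If the Euler field of the normal bundle is tangent to $v^{\mathrm{in}}$, then $a=-w-1$. Otherwise $a=-w$. So there are two cases.

\emph{Case $w=0$.} Let $X^+$ be the deformation to the normal cone of $B$. It has coordinates $(y,\eps,z,\eta)$ and maps to $X\times\mathbb A^1$ by $(\eta y,\eta\eps,z,\eta)$. The field $v$ lifts to a regular field $v^+$, equal to $v^{\mathrm{in}}$ on $\eta=0$. So it defines a canonical $p$-closed foliation $\FF^+$, invariant under the scaling $(\lambda y,\lambda\eps,z,\lambda^{-1}\eta)$.

Put $N=\{\eps=\eta=0\}$. It is a vector bundle over $B$; let $V$ be its fibre over $x$. After scaling, a nonzero point of $V$ has a $k$-closure of dimension greater than $\dim B$, and the $e+1$ first integrals $\eps,\eta$ vanish there. By induction, all points of $V\setminus\{0\}$ are good for $\FF^+$. The same holds over every generic point of $B$.

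It suffices to show that $0\in V$ is good for $\FF^+$, since we can then restrict to $\eta=\eta_0$ by Lemma~\ref{properties}(3). Note that $V\ne0$, as $v$ has no $\partial_\eps$ terms and vanishes on $B$. By Lemma~\ref{properties}(3) again, $v^+|_N\ne0$.

\emph{Case $w=-1$.} Here $e=0$, because the Euler field does not annihilate $\eps_i$. Let $N$ be the normal bundle of $B$, with fibre $V$ over $x$. The transform of $\FF$ on the blow-up of $B$ is canonical and is generically transverse to $\PP(N)$. By induction, it is good at every point of $\PP(V)$ which is not algebraic over $k(x)$.

In both cases, $v^{\mathrm{in}}|_N$ defines a $p$-closed foliation $\FF_N$ on $N$. Choose a set $J$ of indices, of maximal size $j$, such that the contraction of $v^{\mathrm{in}}|_N$ with $dz_J$ is nonzero. This contraction defines the vertical foliation $\FF_N\cap T_{N/B}$, of rank $r'=r-j$.

Its restriction $v_0$ to $V$ is homogeneous of degree $r'+w$. This degree is positive, since $x$ is singular. Let $\FF_0$ be the $p$-closed foliation on $V$ defined by $v_0$.

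Give $y$ weight $1$ and $\eps$ weight $2$. Give $z_i-z_i(x)$ a small weight $\delta$ for $i\in J$, and weight $\delta/2$ otherwise. Then
\begin{equation}\label{initial}
\text{the initial form of $v$ at $x$ is }\pm\partial_{z_J}\wedge v_0.
\end{equation}
Finally, let $\mathcal T\subset V\otimes\OO(1)$ be the saturated sheaf on $\PP(V)$ associated with $\FF_0$. We have $\deg\mathcal T\ge-w$, with equality exactly when $v_0$ has no divisorial zeros.

\step{Step 3: The Euler field $R$ of $V$ is not tangent to $\FF_0$.}
Suppose that it is. Then $\mathcal T/\OO$ is a $p$-closed foliation on $\PP(V)$, of rank $r'-1$ and degree at least $-w$.

Assume first that $r'-1>-w$. If $w=0$, apply Corollary~\ref{curve} to this foliation. If $w=-1$, apply it to the induced foliation on a very general hyperplane; its rank drops by one and its degree by at most one. We obtain a complete tangent curve $\Gamma\subset\PP(V)$ through a very general point. When $w=-1$, it avoids the points algebraic over $k(x)$.

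The same holds over every generic point of $B$. So by Lemma~\ref{trapped}, for almost every choice, the following holds.
\begin{itemize}
\item If $w=0$, then $v^+$ has no zero on the punctured cone over $\Gamma$. The foliation induced on $\PP(N)$ is regular along $\Gamma$, and its normal bundle has degree $\dim V\cdot\deg\Gamma$ there.
\item If $w=-1$, the foliation on the blow-up is regular along $\Gamma$. Its normal bundle has degree $(\dim V-1)\deg\Gamma$ there, and $\dim V\ge2$.
\end{itemize}
In both cases the degree is positive. But the Bott connection forces it to be zero.

So $r'-1\le-w$. As $v_0$ has degree $r'+w>0$ and $R\wedge v_0=0$, up to a constant either $v_0=R$ or $v_0=R\wedge\partial_{y_1}$ in suitable linear coordinates. By \eqref{initial}, $v$ has a toric initial form whose torus is not stable. This contradicts Proposition~\ref{toric}.

In particular $w=0$ and $\dim V\ge2$.

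\step{Step 4: The case of a tangent line.}
Suppose that $\mathcal T$ is not trivial on a general line. Since $\deg\mathcal T\ge0$, it has a summand $\OO(1)$ there. So along a general plane through $0$ there is a nonzero constant vector tangent to $\FF_0$.

Let $c\in V$ be generic over $k(x)$, and let $\tau$ be a submersion at $c$ defining $\FF_0$, with $\tau(c)=0$. Consider the homogeneous components of $y\mapsto\tau(c+y)$. At a general $y$, their differentials all kill the constant vector attached to the plane spanned by $c$ and $y$. They therefore generate an algebra of transcendence degree less than $\dim V$, and have a common zero $y\ne0$.

The line $c+\CC y$ is tangent to $\FF_0$. It misses $0$ by Step 3. It also misses $\Sing\FF^+$. Indeed, the existence of a tangent line through $c$ which misses $0$ and meets $\Sing\FF^+$ is a $k$-constructible condition on $(x,c)\in N$. By Lemma~\ref{trapped} it holds only on a null set, so it fails at a generic point.

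Lemma~\ref{bidisc}, applied to $C(\zeta,s)=sc+\zeta y$, shows that $0$ is good.

\step{Step 5: The deepest stratum of a limit leaf.}
We may now assume that $\mathcal T$ is trivial on a general line. Then $v_0$ has no divisorial zeros. By Step 3, the pull-back of $\mathcal T$ to $\PP(V\oplus\CC)$ is saturated in the tangent sheaf along the hyperplane at infinity. So the extension of $\FF_0$ to this space has a tangent sheaf which is trivial on a general line, hence semistable of degree zero. By Proposition~\ref{algebraic}, $\FF_0$ is algebraically integrable. As $x$ is generic, so is the vertical foliation on $N$.

Let $\mathcal C$ parametrise the closures of the general vertical leaves. Then $\FF_N$ is the pull-back of a foliation of rank $j$ on $\mathcal C$ \cite[Lemma~6.7]{AD13}, and the $z_J$ are local coordinates on its general leaves. Fix a generic point $L\in\mathcal C$ over $x$. For $L'$ near $L$, let $\widetilde L'$ be the union of the members of $\mathcal C$ over the plaque through $L'$. We take the plaques over a fixed small polydisc around $z_J(x)$.

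As $(\lambda,L')\to(0,L)$, the sets $\lambda\widetilde L'$ converge, with locally bounded volume, to a set $\widetilde W$ invariant under scaling. This is because the map $(\lambda,L')\mapsto\lambda L'$ to the Chow variety is defined at a general point of $\lambda=0$. The slice
\[
W=\widetilde W\cap\{z_J=z_J(x)\}
\]
is the asymptotic cone of $L$. It lies in $V$ and has dimension $r'$.

For almost every $(\lambda,L')$, the set $\lambda\widetilde L'\setminus\Sing\FF^+$ has trivial holonomy for $\FF^+$. Indeed, by generic topological triviality its loops can be moved into $\lambda L'$. An open part of $\lambda L'$ is open in a leaf of $\FF^+\cap\ker dz_J$. Its conormal connection is an extension of two trivial ones, given by $d\eps,d\eta$ and by the differentials of rational functions on $\mathcal C$. So Lemma~\ref{holonomy} applies.

Let $\kappa_0$ be the maximum of $\kappa$ on $W\setminus\{0\}$, and let $\Sigma$ be the set where it is attained. It is invariant under scaling, and closed in $V\setminus\{0\}$ by Lemma~\ref{properties}(2). Let $y\in\Sigma$, and let $\psi=(\eps,\eta,\psi')$ be a minimal chart at $y$. We claim that, near $y$,
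\begin{equation}\label{stratum}
\widetilde W\cap\{\kappa=\kappa_0\}=\psi^{-1}(0).
\end{equation}

By the volume bound, boundedly many local components of $\lambda\widetilde L'$ come near $y$. So each first integral takes finitely many values on $\widetilde W$ near $y$, and the $T$-invariant components of $\psi$ vanish there. By Lemma~\ref{properties}(2), the other components vanish wherever $\kappa=\kappa_0$. This proves one inclusion.

Conversely, the leaves which have a plaque inside a given proper analytic subset fill a null set. So by Lemma~\ref{properties}(4), almost every $\lambda\widetilde L'$ contains a whole fibre of $\psi$ passing close to $y$. Since $\psi$ is open, $\psi^{-1}(0)\subset\widetilde W$. With Lemma~\ref{properties}(2), this proves \eqref{stratum}.

Thus $\Sigma=\psi^{-1}(0)\cap\{z_J=z_J(x)\}$ near $y$. So $\Sigma$ is an analytic cone, hence algebraic, and $\dim\Sigma\ge r'-\kappa_0$.

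\step{Step 6: The case $\dim\Sigma\ge2$.}
By Lemma~\ref{properties}(1), the first integrals of $\FF^+$ form a locally constant sheaf on $\Sigma$, and logarithmic systems continue to logarithmic systems. We show that the monodromy is finite.

Fix $y\in\Sigma$ and a minimal chart on a neighbourhood $U$ of $y$. Let $d$ bound the number of irreducible components of $\lambda\widetilde L'\cap U$ which meet a fixed smaller neighbourhood. Let $\gamma$ be a loop in $\Sigma$ at $y$, and cover it by finitely many minimal charts.

The chart maps are open, and their general fibres in $N$ are irreducible. So for almost every $(\lambda,L')$ close enough to $(0,L)$, we can follow $\gamma^d$ by a path in $\lambda\widetilde L'\setminus\Sing\FF^+$. We move inside a fibre of each chart, and make small leafwise adjustments between charts. The finitely many monomials generating $\CC\{u\}^T$ continue along this path as they do along $\gamma^d$.

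Two of the $d+1$ points reached after whole turns lie in the same component of $\lambda\widetilde L'\cap U$. Joining them there gives a loop with trivial holonomy. Hence $\gamma^b$ acts trivially for some $1\le b\le d$.

So the monodromy group has exponent dividing $d!$. An automorphism of finite order of $\CC\{u\}^T$ which is trivial on the cotangent space is trivial. The group is therefore linear, and it is finite by Burnside's theorem.

Choose an irreducible two-dimensional cone in $\Sigma\cup\{0\}$, and a finite normal cover of it which kills the monodromy. By Lemma~\ref{surface}, $0$ is good.

\step{Step 7: The case $\dim\Sigma=1$.}
Now $\kappa_0\ge r'-1$. Let $y\in\Sigma$. Up to a unit, $v_0$ is dual to $\psi^*\omega_T\wedge dz_J$ along $V$. The coefficients of $\omega_T$ are homogeneous of degree $\kappa_0$, so $v_0$ vanishes to order at least $\kappa_0$ at $y$.

Suppose that $\kappa_0\ge r'$. Then $\kappa_0=r'$, and $v_0$ equals its leading term at $y$. That term is built from $d\psi_y$ and $dz_J$. These kill the vector $y$, since the line through $y$ lies locally in a fibre of $(\psi,z_J)$. So the constant field $y$ is tangent to $\FF_0$, and $\OO(1)\subset\mathcal T$. This contradicts the assumption of Step 5.

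Hence $\kappa_0=r'-1$. Then $\psi^{-1}(0)$ has pure dimension $j+1$, and $z_J$ has a one-dimensional fibre on it through $y$. So $(\psi,z_J)$ is a submersion at a very general point $y^*$ of $\psi^{-1}(0)$. This point lies over a generic point $x^*$ of $B$. By \eqref{stratum}, the fibre of $(\psi,z_J)$ through $y^*$ is locally the line $\CC y^*$.

We compute an initial form of $v_0$ in the fibre of $N$ over $x^*$. The result is algebraic, so by conjugation it also holds over $x$. Choose linear coordinates $(y_1,y')$ with $y^*=(1,0)$. Near $y^*$, the chart expresses $v_0$, up to a unit, as a wedge product of vector fields. One of them is nonvanishing and tangent to the $y_1$-axis. The other $\kappa_0$ generate a torus action which fixes this axis.

Take linear parts along the axis and use homogeneity. The part of $v_0$ of lowest weight in $y'$ is then a constant times
\[
(y_1\partial_{y_1}+Ay')\wedge B_1y'\wedge\dots\wedge B_{\kappa_0}y',
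\]
where the matrices $B_i$ span the Lie algebra $\mathfrak b$ of a torus. The torus action is linearisable and $v_0$ has no divisorial zeros. So the wedge product of the $B_iy'$ has none either, and every linear field tangent to the orbits lies in $\mathfrak b$.

This initial form is integrable and $p$-closed. Integrability shows that $A$ normalises $\mathfrak b$, and hence centralises it. From $p$-closedness we get $A^p-A\in\mathfrak b$ modulo almost all primes. Taking nilpotent parts shows that $A$ is semisimple. Diagonalise $A$ and $\mathfrak b$ together. Every integral linear form $\chi$ vanishing on $\mathfrak b$ satisfies $\chi(A)^p\equiv\chi(A)$, so $\chi(A)\in\mathbb Q$ by Kronecker's theorem. Thus the displayed fields span the Lie algebra of a diagonal torus.

Increase slightly the weight of $y'$ in \eqref{initial}. The initial form of $v$ at $x$ is then toric, and $x$ is good by Proposition~\ref{toric}. This completes the induction.
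\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary~\ref{applications}]
(1) Suppose that a non-invariant divisor has its centre in $\Sing\FF$. Then an open set of points is joined to it by discs tangent to the foliation. Every point of $X$ is good by Theorem~\ref{main}, so this contradicts Lemma~\ref{trapped}.

(2) Let $t_1,\dots,t_q$ be the first integrals given by Theorem~\ref{main}. As in \cite[Section~8]{Liu26a}, declaring the meromorphic frame $dt_1,\dots,dt_q$ of $N_\FF^*$ parallel defines a flat meromorphic connection. It extends the dual Bott connection, since the Lie derivative of $dt_i$ along any field tangent to $\FF$ is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{quotient}]
\'Etale locally, $X=Y/G$, where $Y$ is smooth, the finite group $G$ fixes the point over $x$, and the quotient map is quasi-\'etale. The pull-back foliation is $p$-closed. It is canonical, because regular pluricanonical forms along the leaves pull back to regular ones.

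Let $t_1,\dots,t_q$ be its first integrals from Theorem~\ref{main}. The coefficients of the polynomials $\prod_{g\in G}(\lambda-t_i\circ g)$ are invariant first integrals, and each $t_i$ is integral over them. So $q$ of these coefficients have generically independent differentials. They descend to $X$ and induce $\FF$ near $x$.
\end{proof}

\begin{thebibliography}{ESBT99}

\bibitem[AD13]{AD13} C.~Araujo and S.~Druel, On Fano foliations, \emph{Adv. Math.} 238 (2013), 70--118.

\bibitem[And04]{And04} Y.~Andr\'e, Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork, in \emph{Geometric Aspects of Dwork Theory}, de Gruyter, 2004, 55--112.

\bibitem[Art68]{Art68} M.~Artin, On the solutions of analytic equations, \emph{Invent. Math.} 5 (1968), 277--291.

\bibitem[BM16]{BM16} F.~Bogomolov and M.~McQuillan, Rational curves on foliated varieties, in \emph{Foliation Theory in Algebraic Geometry}, Springer, 2016, 21--51.

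\bibitem[Bos01]{Bos01} J.-B.~Bost, Algebraic leaves of algebraic foliations over number fields, \emph{Publ. Math. IH\'ES} 93 (2001), 161--221.

\bibitem[CC85]{CC85} D.~V.~Chudnovsky and G.~V.~Chudnovsky, Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations, Lecture Notes in Math. 1135, Springer, 1985, 52--100.

\bibitem[Cho69]{Cho69} W.-L.~Chow, On meromorphic maps of algebraic varieties, \emph{Ann. of Math.} 89 (1969), 391--403.

\bibitem[CP19]{CP19} F.~Campana and M.~P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, \emph{Publ. Math. IH\'ES} 129 (2019), 1--49.

\bibitem[CS26]{CS26} P.~Cascini and C.~Spicer, Recent progress on the Minimal Model Program for foliations, arXiv:2604.09027.

\bibitem[Dru21]{Dru21} S.~Druel, Codimension 1 foliations with numerically trivial canonical class on singular spaces, \emph{Duke Math. J.} 170 (2021), 95--203.

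\bibitem[ESBT99]{ESBT99} T.~Ekedahl, N.~I.~Shepherd-Barron and R.~Taylor, A conjecture on the existence of compact leaves of algebraic foliations, preprint, 1999.

\bibitem[LC26]{LC26} On log canonical locally free foliations: local characterisation and relative resolution, arXiv:2612.13506.

\bibitem[Liu26a]{Liu26a} Y.~Liu, Holonomy and integrability of $p$-closed foliations, arXiv:2608.26813.

\bibitem[Liu26b]{Liu26b} Y.~Liu, Algebraic integrability of $p$-closed corank one foliations, arXiv:2611.39254.

\bibitem[LL26]{LL26} Y.~H.~J.~Lam and D.~Litt, $p$-curvature and non-abelian cohomology, arXiv:2601.07933.

\bibitem[Lor06]{Lor06} F.~Loray, A preparation theorem for codimension-one foliations, \emph{Ann. of Math.} 163 (2006), 709--722.

\bibitem[LPT20]{LPT20} F.~Loray, J.~V.~Pereira and F.~Touzet, Deformation of rational curves along foliations, arXiv:1712.08330.

\bibitem[Mal76]{Mal76} B.~Malgrange, Frobenius avec singularit\'es. I. Codimension un, \emph{Publ. Math. IH\'ES} 46 (1976), 163--173.

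\bibitem[Mal77]{Mal77} B.~Malgrange, Frobenius avec singularit\'es. II. Le cas g\'en\'eral, \emph{Invent. Math.} 39 (1977), 67--89.

\bibitem[Miy87]{Miy87} Y.~Miyaoka, Deformations of a morphism along a foliation and applications, in \emph{Algebraic Geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46, 1987, 245--268.

\bibitem[MM80]{MM80} J.-F.~Mattei and R.~Moussu, Holonomie et int\'egrales premi\`eres, \emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 469--523.

\bibitem[Zun06]{Zun06} N.~T.~Zung, Proper groupoids and momentum maps: linearization, affinity, and convexity, \emph{Ann. Sci. \'Ecole Norm. Sup.} 39 (2006), 841--869.

\end{thebibliography}

\end{document}
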